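# Harmonic conjugation splits the spectral curve of a minimal torus with planar ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohle and Taimanov proved that a Euclidean minimal torus with planar ends has a reducible spectral curve. We give a short proof. The Floquet functions of such a torus are harmonic, and their harmonic conjugates are again Floquet functions. Conjugation acts as $+i$ on one part of the spectral curve and as $-i$ on the other.

## 1. Introduction

The spectral curve of an immersed torus was introduced by Taimanov [T], and its general theory is developed in [BPP, BLPP]. Bohle [B] showed that a Willmore torus in $S^3$ that is not Euclidean minimal with planar ends has an irreducible spectral curve of finite genus. Bohle and Taimanov settled the remaining case.

**Theorem 1** ([BT1, Theorem 2.3 and §4]). *The spectral curve of a Euclidean minimal torus with planar ends is reducible. The torus may have translational periods.*

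The only earlier proof I know is the one in [BT1]. It first classifies the Floquet functions by pairs of meromorphic spinors.

- One direction of the classification uses the spinor Weierstrass representation, a pole estimate through two auxiliary quotients, and a linear system for residues.
- The other direction uses an integration lemma, a bootstrap to $C^1$ at the ends, and elliptic regularity.

Reducibility then follows from the general fact that the space of Floquet functions is one-dimensional at a generic point of the curve.

**What is new.** We show that the classification is unnecessary. It is replaced by one observation: *harmonic conjugation preserves the space of Floquet functions* (Lemma 2). This follows directly from the definitions and the removable singularity theorem for bounded harmonic functions. The spinors, the spin structure, the residue system and the regularity bootstrap all disappear.

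The complete proof is Section 3. Its last step uses the same general fact about generic points as [BT1], and no result of [BT1] is used.

Section 4 is a supplement and is not needed for Theorem 1. It shows that even that general fact, which rests on the asymptotic analysis of [BPP], can be avoided. Lemma 2 and a determinant due to Krichever give reducibility and the explicit description of both components, with no spectral theory.

## 2. Definitions

Let $\Gamma\subset\mathbb C$ be a lattice and identify $\mathbb R^3$ with $\operatorname{Im}\mathbb H$. A *minimal torus with planar ends* is a smooth conformal immersion $f\colon\mathbb C\to\mathbb R^3\cup\{\infty\}$ that is harmonic off the discrete set $P=f^{-1}(\{\infty\})$ and satisfies
$$f(z+\gamma)=f(z)+\tau_\gamma\qquad(\gamma\in\Gamma)$$
with constants $\tau_\gamma\in\mathbb R^3$. The torus is closed if all $\tau_\gamma$ vanish.

From now on $f^{-1}$ means the pointwise quaternionic inverse. Inversion is a conformal chart at $\infty$. So near each $p\in P$, the map $f^{-1}$ is a smooth conformal immersion vanishing at $p$.

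On 1-forms put $*dx=-dy$ and $*dy=dx$. Thus $*^2=-1$, and $u$ is harmonic exactly when $d{*}du=0$. For any conformal immersion $F$ into $\mathbb H$, the quaternion $F_yF_x^{-1}$ is imaginary of length one, so its square is $-1$. In particular, off $P$,
$$*df=N\,df,\qquad N=f_yf_x^{-1}.$$

We use the Möbius invariant definition of the spectral curve, as the proof in [BT1] does. Let $L=\binom f1\mathbb H\subset V=\mathbb H^2$. The standard basis of $V$ projects to sections $\psi_1$ and $\psi_2=-\psi_1f$ of $V/L$, and $V/L$ has a unique quaternionic holomorphic structure for which both are holomorphic. The section $\psi_1$ is periodic and is a frame off $P$. The section $\psi_2$ is a frame near $P$.

Write sections as $\psi_1\chi=-\psi_2f^{-1}\chi$, and let $h\in G=\operatorname{Hom}(\Gamma,\mathbb C^*)$. The holomorphic sections with multiplier $h$ then correspond to the smooth functions $\chi\colon\mathbb C\setminus P\to\mathbb H$ such that

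- **(a)** $*d\chi=N\,d\chi$;
- **(b)** $f^{-1}\chi$ extends smoothly across each $p\in P$;
- **(c)** $\chi(z+\gamma)=\chi(z)h_\gamma$ for all $\gamma\in\Gamma$.

These are the *Floquet functions*. They form a complex vector space $H_h$ under right multiplication, and $H_hj=H_{\bar h}$. The *spectrum* is
$$\operatorname{Spec}=\{h\in G: H_h\neq0\}.$$
The *spectral curve* is its normalization $\Sigma\to\operatorname{Spec}$, $q\mapsto h^q$. It is *reducible* if $\Sigma$ is disconnected.

The following holds for every quaternionic holomorphic line bundle of degree zero over a torus. It applies to $V/L$, whose degree is zero because a surface in $S^3$ has trivial normal bundle in $S^4$. Minimality plays no role in it.

**General fact** ([BPP, Theorem 2.6]). *The spectrum is a one-dimensional analytic set, and $h\mapsto\bar h$ lifts to an antiholomorphic involution $\rho$ of $\Sigma$. For $q$ outside a discrete subset of $\Sigma$, the space $H_{h^q}$ is one-dimensional. There it has local generators that depend holomorphically on $q$ in the topology of $C^\infty$ convergence on compact sets.*

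## 3. Proof of Theorem 1

**Lemma 2.** *Let $h\ne1$ and $\chi\in H_h$. There is a unique $\chi^*\in H_h$ with $d\chi^*=*d\chi$.*

*Proof.* **Step 1: $\chi$ is harmonic.** By (a) we have $d\chi=df\,g$ with $g=f_x^{-1}\chi_x$. Hence
$$d{*}d\chi=dN\wedge d\chi=(dN\wedge df)\,g=(d{*}df)\,g=0 .$$

**Step 2: the condition at an end.** Center the coordinates $x,y$ at $p\in P$. Since $f^{-1}$ is a conformal immersion vanishing at $p$,
$$f^{-1}=wb+O(|w|^2),\qquad w=x+Ry,$$
for quaternions $b\neq0$ and $R$ with $R^2=-1$. Therefore $f=m+O(1)$, where $m=b^{-1}w^{-1}$. The function $w^{-1}$ is holomorphic with values in the field $\mathbb R+\mathbb RR\cong\mathbb C$, so
$$*dm=dm\,R. \tag{1}$$
In particular $m$ is harmonic. Thus $f-m$ is bounded and harmonic, hence smooth at $p$.

For a harmonic function $u$ on a punctured neighborhood of $p$, we claim that
$$f^{-1}u\ \text{is smooth at }p\iff u=mc+\text{smooth, for some }c\in\mathbb H. \tag{2}$$
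On the right we may replace $m$ by $f$. If $f^{-1}u=c+O(|w|)$, then $u-fc$ is bounded and harmonic, hence smooth. Conversely, if $u-fc$ is smooth, then so is $f^{-1}u=c+f^{-1}(u-fc)$.

**Step 3: the conjugate.** The form $*d\chi$ is closed by Step 1. By (2) and (1), near each end it equals $d(mRc)$ plus a smooth closed form. So it has no periods around the ends, and it has a primitive $\chi^*$ on $\mathbb C\setminus P$. Near each end $\chi^*=mRc+\text{smooth}$, so $\chi^*$ satisfies (b). It satisfies (a) because $*$ commutes with multiplication by $N$.

**Step 4: the constant of integration.** The operators $D_\gamma u=u(\cdot+\gamma)-uh_\gamma$ commute. Each $D_\gamma\chi^*$ is constant, because $d\chi^*$ has multiplier $h$. Choose $\delta\in\Gamma$ with $h_\delta\ne1$. Then $D_\delta$ is bijective on constants, so exactly one primitive satisfies $D_\delta\chi^*=0$. For this primitive, $D_\delta D_\gamma\chi^*=D_\gamma D_\delta\chi^*=0$. Hence $D_\gamma\chi^*=0$ for every $\gamma$, which is (c). ∎

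*Proof of Theorem 1.* Let $\Sigma^\circ$ be the set of $q\in\Sigma$ with $h^q\ne1$ and $\dim H_{h^q}=1$. It is $\rho$-invariant and has discrete complement.

For $q\in\Sigma^\circ$ let $\chi$ span $H_{h^q}$. It is nonconstant because $h^q\neq 1$. By Lemma 2,
$$*d\chi=d\chi\,\lambda(q)$$
for some $\lambda(q)\in\mathbb C$, and $*^2=-1$ forces $\lambda(q)=\pm i$. The function $\lambda$ is continuous, since $\lambda=\chi_x^{-1}\chi_y$ at any point where $\chi_x\ne0$. Removing a discrete set does not disconnect a connected Riemann surface, so $\lambda$ takes a single value on each component of $\Sigma$.

At $\rho(q)$ a generator is $\chi j$, and $\lambda j=-j\lambda$. Hence
$$\lambda(\rho(q))=-\lambda(q).$$
So $q$ and $\rho(q)$ lie on different components of $\Sigma$. ∎

**Remark.** The inclusion $f(\mathbb C\setminus P)\subset\mathbb R^3$ was used only to know that $V/L$ has degree zero. The same proof therefore applies to minimal tori with planar ends in $\mathbb R^4=\mathbb H$ whose compactification in $S^4$ has trivial normal bundle.

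**Attribution.** Step 1 is standard in quaternionic surface theory; see [BFLPP, LM] for minimal surfaces and their conjugates in this language. The expansion of $f$ in Step 2 is equivalent to Bryant's description of planar ends [Br]. Step 4 is a short version of the argument for [BT1, Lemma 2.6].

## 4. Supplement: the two components, without spectral theory

This section uses Lemma 2 and its proof, but not the general fact from Section 2. Let $p_1,\dots,p_n$ represent $P/\Gamma$. We assume $n\ge1$, since otherwise $f_z$ is constant and $f$ is a plane.

Let $E_h$ be the space of meromorphic functions $\Phi$ on $\mathbb C$ that have multiplier $h$, are holomorphic off $P$, and satisfy
$$\Phi=c_p/(z-p)+O(z-p),\qquad c_p\in\mathbb C,$$
at each $p\in P$. Put $X=\{h\in G:E_h\ne0\}$, and let $\bar X$ be its complex conjugate.

**Theorem 3.**

1. *There is a character $\varepsilon\colon\Gamma\to\{\pm1\}$ with $\operatorname{Spec}=\varepsilon X\cup\varepsilon\bar X$.*
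2. *The set $X$ is an irreducible analytic curve, its normalization is a compact Riemann surface minus one point, and $X\ne\bar X$.*

Thus $\Sigma$ has exactly two components. They are exchanged by conjugation, and each has finite genus and one puncture. This proves Theorem 1 again and recovers Lemma 2.4 and Corollary 2.5 of [BT1].

*Proof of 1.* Identify $u_1+ju_2\in\mathbb H$ with $(u_1,u_2)\in\mathbb C^2$. We recall the classical spinor representation (see [KS]), in which one solves
$$df=s\,dz\,j\,\bar s,\quad\text{that is,}\quad 2f_z=\bigl(-2is_1s_2,\ s_1^2+s_2^2,\ -i(s_1^2-s_2^2)\bigr), \tag{3}$$
for $s=s_1+js_2$. The right side defines a double covering of the nonzero null vectors in $\mathbb C^3$ by $\mathbb C^2\setminus\{0\}$.

By Step 2, $f_z$ has double poles without residues on $P$. Since the pole order is even, (3) has a global meromorphic solution $s$, with simple poles on $P$ and no zeros. It is unique up to sign, so it has a multiplier $\varepsilon\colon\Gamma\to\{\pm1\}$. Also $N=sis^{-1}$.

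At an end write $\xi=z-p$ and $s=r\xi^{-1}+r'+O(\xi)$, with $r\ne0$. The products $s_ks_l$ have no residues, so $r_kr'_l+r_lr'_k=0$ for all $k,l$. This forces $r'=0$. Hence $s_1,s_2\in E_\varepsilon$. Constants lie in $H_1$, so $h=1$ belongs to both sides of the claimed equality.

Now let $h\ne1$. The map $\chi\mapsto\chi^*$ is complex linear on $H_h$ and has square $-1$. So $H_h=H_h^+\oplus H_h^-$, where $H_h^\pm$ is defined by $*d\chi=\pm d\chi\,i$. Moreover $H_h^-=H^+_{\bar h}j$. It therefore suffices to show that $H_h^+\cong E_{\varepsilon h}$.

The equation $*d\chi=d\chi\,i$ says that $\chi$ is a holomorphic map into $\mathbb C^2$. For such a map, (a) says that $s^{-1}\chi'$ commutes with $i$. Equivalently,
$$\chi'=s\Phi$$
with $\Phi$ a scalar holomorphic function on $\mathbb C\setminus P$. If $\chi\in H_h^+$, then $\chi$ has at most simple poles by (2). Since $r'=0$, it follows that $\Phi\in E_{\varepsilon h}$.

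Conversely, let $\Phi\in E_{\varepsilon h}$. Then $s\Phi$ has no residues, so by the argument of Step 4 it has a unique meromorphic primitive $\chi$ with multiplier $h$. Near $p$ we have $\chi=-r\xi^{-1}c_p+\text{smooth}$. The leading term of (3) gives $m=-r\xi^{-1}j\bar r$. Thus $\chi=m\,(j\bar r)^{-1}c_p+\text{smooth}$, and $\chi\in H_h^+$ by (2). ∎

For part 2 we use Krichever's determinant [K], which was applied to $E_h$ in [BT2], and the ruled surface of Treibich and Verdier [TV]. We include the full argument.

*Proof of 2.* Let $\sigma$ and $\zeta$ be the Weierstrass functions of $\Gamma$, with $\zeta(z+\gamma)=\zeta(z)+\eta_\gamma$. By Legendre's relation, the formula
$$h(a,t)_\gamma=e^{a\gamma+t\eta_\gamma}$$
identifies $G$ with $\mathbb C^2/\{(-\eta_\gamma,\gamma):\gamma\in\Gamma\}$. So $t\colon G\to\mathbb C/\Gamma$ is a homomorphism with fiber $\mathbb C$. Adding $a=\infty$ to each fiber gives a compact complex surface $\widehat G$.

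*An equation for $X$.* Consider the meromorphic functions $\Psi$ with multiplier $h(0,t)$ whose poles are simple and lie in $P$. By Riemann–Roch they form a space of dimension $n$. For $t\notin\Gamma$ a basis is
$$K_l(z)=\frac{\sigma(z-p_l+t)}{\sigma(z-p_l)},\qquad l=1,\dots,n,$$
where $K_l$ has residue $\sigma(t)$ at $p_l$. The function $e^{az}\Psi$ lies in $E_{h(a,t)}$ exactly when
$$a\operatorname{res}_{p_k}\Psi+(\text{constant term of }\Psi\text{ at }p_k)=0,\qquad k=1,\dots,n.$$
In the basis $K_l$, this system has matrix $a\sigma(t)I+M(t)$ with $M$ entire.

To include $t=0$, replace $K_l$ by $(K_l-K_1)/\sigma(t)$ for $l\ge2$. The new basis extends holomorphically to $t=0$, where it becomes the basis consisting of $1$ and the functions $\zeta(z-p_l)-\zeta(z-p_1)$. So for $t\in U=(\mathbb C\setminus\Gamma)\cup\{0\}$, the set $X$ is given by
$$\sigma(t)^{1-n}\det\bigl(a\sigma(t)I+M(t)\bigr)=\sigma(t)a^n+c_1(t)a^{n-1}+\dots+c_n(t)=0,$$
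with all $c_k$ holomorphic on $U$. As $U$ maps onto $\mathbb C/\Gamma$, this describes all of $X$.

*Irreducibility.* In the coordinate $v=1/a$ the equation reads
$$\sigma(t)+c_1(t)v+\dots+c_n(t)v^n=0.$$
So the closure $\widehat X$ of $X$ in $\widehat G$ is a compact analytic curve with exactly one added point $o$, at $v=t=0$. Since $\sigma'(0)=1$, near $o$ it is a smooth graph $t=t(v)$.

The group $G\cong(\mathbb C^*)^2$ contains no compact curve, so every irreducible component of $\widehat X$ passes through $o$. A smooth point lies on only one component. Hence $\widehat X$ is irreducible, and the normalization of $X$ is a compact connected Riemann surface minus one point.

*The curves $X$ and $\bar X$ differ.* For large $|a|$ put $h_a=h(a,t(1/a))\in X$. As $a\to\infty$, both $h_a$ and $\bar h_a$ leave every compact subset of $G$. If $X=\bar X$, then $\bar h_a\to o$, so $t(\bar h_a)\to0$ in $\mathbb C/\Gamma$.

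On the other hand, there are constants $\mu,\kappa$ with $\bar\gamma=\mu\gamma+\kappa\eta_\gamma$ for all $\gamma\in\Gamma$. Here $\kappa\ne0$, because conjugation is not complex linear. Since $t(1/a)\to0$, we have $t(\bar h_a)-\kappa\bar a\to0$ in $\mathbb C/\Gamma$. But $\kappa\bar a$ has no limit modulo $\Gamma$ as $a\to\infty$. Therefore $X\neq\bar X$. ∎
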